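\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\PP{\mathbb P}
\def\cE{\mathcal E}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cJ{\mathcal J}
\def\cX{\mathcal X}
\def\fa{\mathfrak a}
\def\ep{\mathbf e_p}
\def\GL{\operatorname{GL}}
\def\PGL{\operatorname{PGL}}
\def\Tr{\operatorname{Tr}}
\def\fl#1{\left\lfloor#1\right\rfloor}
\def\rf#1{\left\lceil#1\right\rceil}
\def\mand{\qquad\text{and}\qquad}

\begin{document}

\title[Short M\"obius Orbits at Prime Times]{On Short Orbits of the M\"obius Transformation at Prime Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

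\begin{abstract}
We consider exponential sums over an orbit of period $t$ of a M\"obius map modulo a prime $p$, sampled at the primes up to $N$. M\'erai and Shparlinski have obtained a power saving when $t\ge p^{3/4+\eps}$ and $N$ is a large power of $p$. We obtain it for all $t\ge p^{1/2+\eps}$ and $N\ge p^{1+\eps}$. If the orbit avoids the pole of the map, or if $t\ge p^{5/6+\eps}$, then $N\ge p^{5/6+\eps}$ is enough, so the sum may be much shorter than the period. On average over any progression of $p^\eps$ frequencies, we obtain a power saving in the whole range $t,N\ge p^\eps$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}
For a large prime $p$, a matrix
$$
A=\begin{pmatrix}a&b\\ c&d\end{pmatrix}\in\GL_2(\F_p)
$$
defines the permutation $\psi(x)=(ax+b)/(cx+d)$ of $\F_p$, where for $c\ne0$ we make the usual convention $\psi(-d/c)=a/c$. Given $u_0\in\F_p$, we put
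\begin{equation}\label{eq:Gen}
u_n=\psi(u_{n-1}),\qquad n=1,2,\ldots,
\end{equation}
and denote by $t\le p$ the least period of this sequence. We call the orbit~\eqref{eq:Gen} \emph{singular} if $c\neq 0$ and it contains the pole $-d/c$, and \emph{regular} otherwise. Each map has at most one singular orbit.

These orbits include the inversive generator of pseudorandom numbers. Their distribution is governed by the sums
$$
S_h(N)=\sum_{n\le N}\ep(hu_n),\qquad\text{where }\ep(z)=\exp(2\pi iz/p),
$$
for which a power saving is known when $t,N\ge p^{1/2+\eps}$, see~\cite{NiSh,AbSh}. Our subject is the corresponding sums over primes
$$
T_h(N)=\sum_{\substack{\ell\le N\\ \ell~\mathrm{prime}}}\ep(hu_\ell).
$$
For matrices with distinct eigenvalues, M\'erai and Shparlinski~\cite[Theorem~1.1]{MeSh1} have shown that $|T_h(N)|\le Np^{-\eta}$ for all $h\in\F_p^*$, provided
\begin{equation}\label{eq:Old}
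t\ge p^{3/4+\eps}\mand p^B\le N\le p^C .
\end{equation}
Here $B$ is an unspecified constant depending on $\eps$, and $\eta>0$ depends on $\eps$ and $C$. They also observe that the Generalised Riemann Hypothesis (GRH) lowers $3/4$ to $1/2$. A proof of the GRH has very recently been announced, see the preprint of Liu~\cite{Liu}, which follows work of Alp\"oge and Sernau.

Two obstacles are not removed by the GRH. First, it is used through the uniform distribution of integers or primes modulo $t$, which is of no help when $N<t$. Second, the Weil bound becomes trivial when $t<p^{1/2}$. The latter case is singled out as the main open question in~\cite{MeSh1} and again in~\cite{MeSh2}. Here we make progress in both directions.

\subsection{Our results and approach}
As usual, $\pi(N)$ is the number of primes up to $N$.

\begin{theorem}\label{thm:Main}
Assume that $A$ has two distinct eigenvalues in $\F_{p^2}$. For any $\eps>0$ there is $\eta>0$, depending only on $\eps$, such that if $p$ is sufficiently large and $t\ge p^{1/2+\eps}$, then
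\begin{equation}\label{eq:Main}
\max_{h\in\F_p^*}|T_h(N)|\le\pi(N)p^{-\eta}
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(i)] $N\ge t^{6/5+\eps}$;
\item[(ii)] $N\ge p^{5/6+\eps}$, and either the orbit is regular or $t\ge p^{5/6+\eps}$.
\end{itemize}
\end{theorem}

Since $(p^{5/6})^{6/5}=p$, the two cases together replace~\eqref{eq:Old}, for every orbit, by
$$
t\ge p^{1/2+\eps}\mand N\ge p^{1+\eps},
$$
with no upper limit on $N$. In the typical case $t=p^{1+o(1)}$, part~(ii) applies to sums of length $t^{5/6+\eps}$.

The proof of Theorem~\ref{thm:Main} does not use the GRH. If one appeals to~\cite[Theorem~1.1]{Liu}, which asserts that no Dirichlet $L$-function vanishes for $\operatorname{Re}s>1/2$, then the two cases merge as follows.

\begin{cor}\label{cor:GRH}
Under the GRH, the bound~\eqref{eq:Main} holds for all $A$ as in Theorem~\ref{thm:Main} and all orbits with
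$$
t\ge p^{1/2+\eps}\mand N\ge\min\{t,p^{5/6}\}\,p^{\eps}.
$$
\end{cor}

It is natural to expect~\eqref{eq:Main} for all $t,N\ge p^\eps$. We are not able to prove this for every $h$. We do prove it, again without the GRH, after a very short averaging over $h$.

\begin{theorem}\label{thm:Aver}
Assume that $c\ne0$. For any $\eps>0$ there is $\eta>0$, depending only on $\eps$, such that if $p$ is sufficiently large and $t,N\ge p^\eps$, then for every arithmetic progression $\cH\subseteq\F_p$ with $H\ge p^\eps$ elements we have
$$
\frac1H\sum_{h\in\cH}|T_h(N)|\le\pi(N)p^{-\eta}.
$$
\end{theorem}

For comparison, a direct application of the large sieve gives such a bound only when $H\min\{t,N\}\ge p^{1+\eps}$.

To prove part~(i) of Theorem~\ref{thm:Main}, we expand $\ep(hu_n)$ in Dirichlet characters modulo $t$, show that all coefficients are small, and apply a zero density estimate. In part~(ii) we follow~\cite{MeSh1} in using the Heath-Brown identity and skewed bilinear sums. The new input is a bound for sums with a smooth variable of length only $p^{1/6}$. It starts from the shift by products of Vinogradov and Karatsuba, as used in~\cite{FrIw,FoMi}. This leads to complete sums in two variables of growing degree, which we estimate by an effective form of Hooley's method of moments~\cite{Hoo}.

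Theorem~\ref{thm:Aver} rests on the fact that a piece of an orbit of length $p^\eps$ cannot concentrate in an interval of length $p^{1-\eps}$. We prove this by two applications of the determinant method of Bombieri and Pila~\cite{BoPi} and Heath-Brown~\cite{HB2}. The first of them is close in spirit to the heuristic lattice attack of Xu, Sarkar, Hu, Wang and Pan~\cite{XSHWP} on the modular inversion hidden number problem of~\cite{BHH}.

\subsection{Notation}
The expressions $U\ll V$ and $U=O(V)$ have the same meaning. Implied constants, as well as the meaning of ``sufficiently large'', may depend on the parameters $\eps,\delta,\kappa,r$, but never on $A$, $u_0$ or $h$. The symbol $o(1)$ refers to $p\to\infty$. We freely use that an integer $1\le k\le p^{O(1)}$ has at most $p^{o(1)}$ divisors, and that the Euler function satisfies $\varphi(t)=tp^{o(1)}$.

\section{Tools from analytic number theory}

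\subsection{Zeros of $L$-functions}
For a character $\chi$ modulo $t$ and $T\ge2$, let $\beta_\chi(T)$ be the maximum of $1/2$ and the real parts of the zeros $\rho$ of $L(s,\chi)$ with $|\operatorname{Im}\rho|\le T$. We call $\fa\in[2,12/5]$ \emph{admissible} if for every $\delta>0$
\begin{equation}\label{eq:Dens}
\#\{\chi \bmod t:~\beta_\chi(T)\ge\sigma\}\ll(tT)^{\fa(1-\sigma)+\delta},\qquad 1/2\le\sigma\le1,
\end{equation}
uniformly in $t$, $T$ and $\sigma$. The density theorem of Huxley~\cite{Hux} contains the following statement.

\begin{lemma}\label{lem:Hux}
The value $\fa=12/5$ is admissible.
\end{lemma}

Under the GRH, the value $\fa=2$ is trivially admissible.

\subsection{The Heath-Brown identity}
We use the identity of~\cite{HB1} in the form of~\cite[Proposition~13.3]{IwKow}. Here $\Lambda$ and $\mu$ are the von Mangoldt and M\"obius functions.

\begin{lemma}\label{lem:HB}
For an integer $J\ge1$, a real $Z\ge1$ and $n<2Z^J$ we have
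$$
\Lambda(n)=\sum_{j=1}^J(-1)^{j-1}\binom Jj
\sum_{\substack{m_1\cdots m_jn_1\cdots n_j=n\\ m_1,\ldots,m_j\le Z}}\mu(m_1)\cdots\mu(m_j)\log n_1 .
$$
\end{lemma}

\subsection{Complete sums}
In one variable we need the Weil bound in the following form, see, for example,~\cite{FuWan}.

\begin{lemma}\label{lem:Weil}
Let $\chi$ be a multiplicative character of $\F_{p^2}$, let $\vartheta\in\F_{p^2}(Y)$ be of degree one, and let $F\in\F_p(Y)$ satisfy $1\le\deg F<p$. Then
$$
\sum_{y\in\F_p}\chi(\vartheta(y))\,\ep(F(y))\ll p^{1/2}\deg F,
$$
where undefined terms are omitted.
\end{lemma}

In two variables we need square-root cancellation with a polynomial dependence on the degree. The argument is that of Hooley~\cite{Hoo}, with this dependence made explicit.

\begin{lemma}\label{lem:Hooley}
Let $P,Q\in\F_p[X,Y]$ be of degree at most $D$. Suppose that for some $y_0\in\overline\F_p$ the polynomial $Q(X,y_0)$ is nonzero and $P(X,y_0)/Q(X,y_0)=\alpha X+\beta$ with $\alpha\ne0$. Then
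$$
\sum_{\substack{x,y\in\F_p\\ Q(x,y)\ne0}}\ep\left(\frac{P(x,y)}{Q(x,y)}\right)\ll D^8p .
$$
\end{lemma}

\begin{proof}
Cancelling a common factor preserves the hypothesis and changes the sum by $O(Dp)$. So we assume that $P$ and $Q$ are coprime. Then, for a new variable $S$, the polynomial $P-SQ$ is irreducible over the field $\overline\F_p(S)$. Since
$$
(P-SQ)(X,y_0)=Q(X,y_0)(\alpha X+\beta-S),
$$
it has the nonsingular zero $((S-\beta)/\alpha,y_0)$ over this field. Its absolutely irreducible factors are conjugate, so they all vanish at this point. Hence $P-SQ$ is absolutely irreducible.

By a theorem of Kaltofen~\cite[Theorem~7]{Kal}, in any characteristic, the polynomials of degree at most $e$, $e\ge2$, which fail to be absolutely irreducible of degree $e$ are the common zeros of certain polynomials of degree at most $12e^6$ in their coefficients. Thus $P-sQ$ is absolutely irreducible for all but $O(D^6)$ values $s\in\overline\F_p$ (in degree one this is obvious).

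For $q=p^j$ and $s\in\F_q$, let $n_q(s)$ be the number of points of $\F_q^2$ with $P=sQ$ and $Q\ne0$. We always have $n_q(s)\le Dq$. Outside the exceptional values of $s$, the theorems of Weil and B\'ezout give $n_q(s)=q+O(D^2q^{1/2})$. Hence the sums
$$
\Sigma_j(h)=\sum_{s\in\F_q}n_q(s)\,\ep\bigl(\Tr_{\F_q/\F_p}(hs)\bigr)
$$
satisfy, by the Parseval identity,
\begin{equation}\label{eq:Pars}
\sum_{h\in\F_q^*}|\Sigma_j(h)|^2\le q\sum_{s\in\F_q}(n_q(s)-q)^2\ll D^8p^{3j}.
\end{equation}

Next, $q\Sigma_j(1)$ is the complete exponential sum over $\F_q^4$ with the polynomial $ZP+V(ZQ-1)$ in $X,Y,Z,V$. By Bombieri~\cite{Bom}, the $L$-function of a polynomial of degree $e$ in $n$ variables is a rational function with at most $(4e+5)^n$ zeros and poles. So
$$
\Sigma_j(1)=\sum_ie_i\omega_i^j,\qquad j=1,2,\ldots,
$$
with distinct $\omega_i\ne0$ and nonzero integers $e_i$ such that $\sum_i|e_i|\ll D^4$. By Deligne~\cite{Del}, each $\omega_i$ is algebraic and all its conjugates have absolute value $p^{w_i/2}$ for some $w_i\in\Z$. If all $w_i\le2$, then $\Sigma_1(1)\ll D^4p$ and we are done.

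Suppose that $w=\max_iw_i\ge3$. For $h\in\F_p^*$ we choose an automorphism $\sigma_h$ of $\overline\Q$ which maps $\ep(1)$ to $\ep(h)$. Then $\Sigma_j(h)=\sum_ie_i\sigma_h(\omega_i)^j$, and therefore
$$
\lim_{J\to\infty}\frac1J\sum_{j=1}^Jp^{-jw}|\Sigma_j(h)|^2=\sum_{i:\,w_i=w}e_i^2\ge1 .
$$
Summing over $h\in\F_p^*$ and comparing with~\eqref{eq:Pars}, we get $p\ll D^8$. In this case the trivial bound $p^2$ suffices.
\end{proof}

\section{Exponential sums}\label{sec:Exp}

\subsection{Parametrisation of orbits}
Let $t\ge2$, and extend $u_n$ periodically to $n\in\Z$. We let matrices act on $\PP^1(\F_p)=\F_p\cup\{\infty\}$. For a regular orbit $u_n=A^nu_0$, and we put $n_0=0$. For a singular orbit we define $0\le n_0<t$ by $u_{n_0-1}=-d/c$. In both cases $u_{n_0+n}=A^nu_{n_0}$ for $0\le n<t$, so for all $n$
\begin{equation}\label{eq:Param}
u_n=A^nG_nu_{n_0},\qquad\text{where } G_n=A^{-n_0-t\fl{(n-n_0)/t}}.
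\end{equation}
We also see that $I,A,\ldots,A^{t-1}$ are distinct in $\PGL_2(\F_p)$, and that none of the points $G_nu_{n_0}$ is fixed by $A$.

In the rest of Section~\ref{sec:Exp} we assume that $A$ has eigenvalues $\lambda_1\ne\lambda_2$. We number them so that $\lambda_2$ has an eigenvector of the form $(\omega,1)^T$. All powers of $A$ lie in the abelian group
$$
\cG=\F_p[A]^*/\F_p^*=\{I\}\cup\{A+yI:~y\in\F_p,\ y\ne-\lambda_1,-\lambda_2\}.
$$
In a coordinate on $\PP^1(\F_{p^2})$ in which the fixed points of $A$ are $0$ and $\infty$, taken in a suitable order, $A+yI$ acts as multiplication by
$$
\vartheta(y)=(y+\lambda_1)/(y+\lambda_2).
$$
This embeds $\cG$ in $\F_{p^2}^*$. So every character of $\cG$ has the form $A+yI\mapsto\chi(\vartheta(y))$ for a character $\chi$ of $\F_{p^2}^*$.

We fix $h\in\F_p^*$ and write
$$
f(n)=\ep(hu_n).
$$
Any exponential whose argument involves the point $\infty$ is interpreted as zero. Finally, we put $\nu=1$ for a regular orbit and $\nu=2$ for a singular one.

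\subsection{Single sums}
For regular orbits the next bound is essentially~\cite[Lemma~5.3]{AbSh}. We give a proof in order to cover singular orbits too.

\begin{lemma}\label{lem:Single}
For distinct positive integers $m_1,m_2\le M$ and any set $\cJ$ of at most $K$ consecutive integers, we have
$$
\sum_{k\in\cJ}f(m_1k)\overline{f(m_2k)}\ll\left(M+\frac{M^\nu K}{t}\right)p^{1/2}\log p .
$$
\end{lemma}

\begin{proof}
By~\eqref{eq:Param}, we can split $\cJ$ into $O(1+M^{\nu-1}K/t)$ intervals of at most $t$ integers, on each of which $u_{m_ik}=A^{m_ik}w_i$, $i=1,2$, with constant points $w_1,w_2$ not fixed by $A$. It suffices to show that each interval contributes $O(Mp^{1/2}\log p)$. We may assume that $M<p^{1/2}$.

For $g\in\cG$ put $\Phi(g)=\ep(h(g^{m_1}w_1-g^{m_2}w_2))$. A character of the subgroup generated by $A$, extended by zero to $\cG$, is the average of the characters of $\cG$ which extend it. Hence, by the completion method~\cite[Section~12.2]{IwKow}, the sum of $\Phi(A^k)$ over one of our intervals is
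$$
\ll\log p\,\max_{\xi}\Bigl|\sum_{g\in\cG}\xi(g)\Phi(g)\Bigr|,
$$
where $\xi$ runs through the characters of $\cG$. The rational function $(A+YI)^{m_i}w_i\in\F_p(Y)$ is a M\"obius transformation of $\vartheta(Y)^{m_i}$, so its degree is exactly $m_i$. As $m_1\ne m_2$, the difference of these two functions is nonconstant, of degree at most $2M$. By Lemma~\ref{lem:Weil}, the last sum is $O(Mp^{1/2})$.
\end{proof}

\subsection{Bilinear sums}
As in~\cite{MeSh1}, this gives a bound for skewed bilinear sums.

\begin{lemma}\label{lem:Bilin}
For integers $K,M\ge1$, an interval $\cJ$ and complex numbers with $|\alpha_k|,|\beta_m|\le1$, we have
$$
\sum_{\substack{k\le K,\ m\le M\\ km\in\cJ}}\alpha_k\beta_mf(km)\ll
KM\left(\frac1M+\left(\frac MK+\frac{M^\nu}t\right)p^{1/2}\log p\right)^{1/2}.
$$
\end{lemma}

\begin{proof}
By the Cauchy inequality, the square of the absolute value of the sum is at most
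$$
K\sum_{m_1,m_2\le M}\Bigl|\sum_{\substack{k\le K\\ km_1,km_2\in\cJ}}f(m_1k)\overline{f(m_2k)}\Bigr| .
$$
We bound the inner sum by $K$ if $m_1=m_2$, and by Lemma~\ref{lem:Single} otherwise.
\end{proof}

For $\gcd(n,t)=1$ we have the expansion
\begin{equation}\label{eq:Expand}
f(n)=\sum_{\chi\bmod t}\gamma_\chi\chi(n),\qquad\text{where }
\gamma_\chi=\frac1{\varphi(t)}\sum_{k=1}^t\overline\chi(k)f(k).
\end{equation}
Twisted sums of this kind have been studied for elliptic curves in~\cite{OsSh}.

\begin{lemma}\label{lem:Coeff}
We have $\sum_\chi|\gamma_\chi|^2=1$. If $t\ge p^{1/2+\eps}$ and $p$ is sufficiently large, then $|\gamma_\chi|\le p^{-\eps/7}$ for all $\chi$.
\end{lemma}

\begin{proof}
The first claim is the Parseval identity. Let $M=\rf{p^{\eps/3}}$, and let $M^*$ be the number of $m\le M$ coprime to $t$. Counting only primes, we see that $M^*=Mp^{o(1)}$. Multiplication by any such $m$ permutes the residues modulo $t$. So Lemma~\ref{lem:Bilin} gives
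$$
M^*\varphi(t)|\gamma_\chi|=\Bigl|\sum_{k\le t}\sum_{m\le M}\overline\chi(k)\overline\chi(m)f(km)\Bigr|\le tMp^{-\eps/6+o(1)},
$$
which implies the second claim.
\end{proof}

\subsection{Multiple sums}
We now consider sums along short progressions
$$
W_B(x,y)=\sum_{j=1}^Bf(x+jy).
$$

\begin{lemma}\label{lem:Moment}
For integers $B\ge1$ and $1\le r<p$, we have
$$
\sum_{x,y=0}^{t-1}|W_B(x,y)|^{2r}\ll B^{r+4}p^2+B^{2r+12}p .
$$
\end{lemma}

\begin{proof}
For $0\le x,y<t$, the matrices $G_{x+y},\ldots,G_{x+By}$ are determined by the position of $(x,y)$ relative to the $O(B^2)$ real lines
$$
X+jY=n_0+it,\qquad 1\le j\le B,\quad 0\le i\le B .
$$
So the pairs $(x,y)$ fall into $O(B^4)$ classes, on each of which all the matrices $C_j=G_{x+jy}$ are constant. By~\eqref{eq:Param} we then have $u_{x+jy}=g^jC_jz$, where $g=A^y\in\cG$ and $z=A^xu_{n_0}$. The pair $(g,z)$ determines $(x,y)$. By positivity, the contribution of one class is at most
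\begin{equation}\label{eq:Class}
\sum_{g\in\cG}\sum_{z\in\PP^1(\F_p)}\Bigl|\sum_{j=1}^B\ep\bigl(h\cdot(g^jC_jz)\bigr)\Bigr|^{2r}.
\end{equation}

We expand the power and sum over $g$ and $z$ first. There are at most $r!B^r$ tuples of indices whose second half is a permutation of the first half, and each contributes $O(p^2)$. Any other tuple contributes
\begin{equation}\label{eq:OffDiag}
\sum_{g\in\cG}\sum_{z\in\PP^1(\F_p)}\ep\Bigl(\sum_{i=1}^kh_i\cdot(g^{j_i}C_{j_i}z)\Bigr)+O(p)
\end{equation}
for some $1\le k\le2r$, $j_1<\cdots<j_k$ and $h_1,\ldots,h_k\in\F_p^*$.

We write $g=A+YI$ and take $X=g^{j_1}C_{j_1}z$ as a new variable. Up to an error $O(p)$, the sum~\eqref{eq:OffDiag} becomes the sum of Lemma~\ref{lem:Hooley} with $Q=Q_2\cdots Q_k$ and
$$
\frac PQ=h_1X+\sum_{i=2}^kh_i\frac{P_i}{Q_i},\qquad
\begin{pmatrix}P_i\\ Q_i\end{pmatrix}=(A+YI)^{j_i-j_1}C_{j_i}C_{j_1}^{-1}\begin{pmatrix}X\\ 1\end{pmatrix}.
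$$
The degrees of $P$ and $Q$ are at most $2rB$.

Every positive power of $A-\lambda_1I$ has rank one, and its image is spanned by $(\omega,1)^T$. Hence for $y_0=-\lambda_1$ we have $Q_i(X,y_0)\ne0$ and $P_i(X,y_0)=\omega Q_i(X,y_0)$, so that
$$
P(X,y_0)/Q(X,y_0)=h_1X+\omega(h_2+\cdots+h_k).
$$
Thus Lemma~\ref{lem:Hooley} applies, and~\eqref{eq:OffDiag} is $O(B^8p)$. Therefore~\eqref{eq:Class} is $O(B^rp^2+B^{2r+8}p)$, and it remains to sum over the classes.
\end{proof}

The following estimate is what allows us to go below the period.

\begin{lemma}\label{lem:Smooth}
For any $\eps>0$ there is $\eta>0$ with the following property. Suppose that $t\ge p^{2/3+\eps}$ and that the positive integers $K,L$ satisfy
$$
L\ge p^{1/6}\mand p^{5/6+\eps}\le KL\le p^2 .
$$
Then for any intervals $\cJ_1,\ldots,\cJ_K\subseteq[1,L]$ we have
$$
\sum_{k\le K}\Bigl|\sum_{n\in\cJ_k}f(kn)\Bigr|\ll KLp^{-\eta}.
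$$
\end{lemma}

\begin{proof}
Denote the sum by $\Sigma$. Note that $\eps\le1/3$ because $t\le p$. Put
$$
B=\rf{p^{\eps/32}},\qquad r=\rf{32/\eps},\qquad V=\fl{L/B^2},
$$
so that $V\gg L/B^2$ for large $p$. For $v\le V$ and $j\le B$, replacing $n$ by $n+vj$ changes each inner sum by $O(L/B)$. Averaging over $v$ and $j$, we obtain
\begin{equation}\label{eq:Shift}
\Sigma\le\frac1{VB}\sum_{k\le K}\sum_{n\le L}\sum_{v\le V}|W_B(kn,kv)|+O(KL/B).
\end{equation}

At most $Kp^{o(1)}/B$ values of $k$ have $\gcd(k,t)>B$, and at most $LV/B$ pairs $(n,v)$ have $\gcd(n,v)>B$. Such triples $(k,n,v)$ contribute at most $KLp^{o(1)}/B$ to~\eqref{eq:Shift}. Let $R(x,y)$ be the number of remaining triples with
$$
kn\equiv x\pmod t\mand kv\equiv y\pmod t .
$$
We claim that
\begin{equation}\label{eq:Mult}
R(x,y)\ll KLV\cdot B^4p^{-1-\eps}.
\end{equation}

First let $L^2<t$. Two triples counted by $R(x,y)$ satisfy $k(nv'-n'v)\equiv0\pmod t$. As $|nv'-n'v|<LV<t/B$, this forces $n/v=n'/v'$. So there are at most $B$ choices for $(n,v)$. Each choice determines $k\gcd(n,v)$ modulo $t$, which leaves at most $1+BK/t$ values of $k$. Therefore
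$$
\frac{R(x,y)}{KLV}\ll B^4\left(\frac1{KL^2}+\frac1{tL^2}\right)\ll B^4p^{-1-\eps}.
$$

Now let $L^2\ge t$, so that $\min\{L,t\}\ge p^{1/3}$. The divisor bound gives at most $(1+KV/t)p^{o(1)}$ choices for $(k,v)$. For each of them there are at most $1+BL/t$ values of $n$. Therefore
$$
\frac{R(x,y)}{KLV}\le B^3\left(\frac1{KL}+\frac1t\right)\left(\frac1L+\frac1t\right)p^{o(1)}\ll B^4p^{-1-\eps}.
$$
This proves~\eqref{eq:Mult}.

Since $B^r\ge p$, the bound of Lemma~\ref{lem:Moment} is $O(B^{2r+12}p)$. By the H\"older inequality and~\eqref{eq:Mult},
\begin{align*}
\sum_{x,y=0}^{t-1}R(x,y)|W_B(x,y)|
&\le(KLV)^{1-1/(2r)}\Bigl(\sum_{x,y=0}^{t-1}R(x,y)|W_B(x,y)|^{2r}\Bigr)^{1/(2r)}\\
&\ll KLVB\,(B^{16}p^{-\eps})^{1/(2r)}\ll KLVB\,p^{-\eps/(4r)}.
\end{align*}
Inserting this in~\eqref{eq:Shift} completes the proof.
\end{proof}

\section{Orbits in short intervals}

\subsection{Multilinear relations}
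Fix $0<\kappa<1$. Given M\"obius transformations $\phi_1,\ldots,\phi_n\in\PGL_2(\F_p)$, let $\cX_\kappa(\phi_1,\ldots,\phi_n)$ be the set of $x\in\F_p$ such that every $\phi_j(x)$ is finite and is represented by an integer $z_j(x)$ with
$$
|z_j(x)|\le p^{1-\kappa}.
$$
For large $p$ these integers are unique. We write $\mathbf z(x)=(z_1(x),\ldots,z_n(x))$.

\begin{lemma}\label{lem:Relation}
There is an integer $m\ge2$, depending only on $\kappa$, with the following property. For any sufficiently large $p$ and any $\phi_1,\ldots,\phi_m$, there is a nonzero polynomial $F\in\Z[Z_1,\ldots,Z_m]$, of degree at most one in each variable and with coefficients of size at most $p^{O(1)}$, such that $F(\mathbf z(x))=0$ for all $x\in\cX_\kappa(\phi_1,\ldots,\phi_m)$.
\end{lemma}

\begin{proof}
Choose $m$ such that $(m+1)\exp(-\kappa^2m/18)\le\kappa/3$, and put $L=2^m$. For any $x_1,\ldots,x_L\in\cX_\kappa(\phi_1,\ldots,\phi_m)$, viewed as integers, consider
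$$
\Delta=\det\Bigl(\prod_{j\in I}z_j(x_i)\Bigr)_{1\le i\le L,\ I\subseteq\{1,\ldots,m\}}.
$$
The average size of $I$ is $m/2$, so
\begin{equation}\label{eq:DetUp}
|\Delta|\le L!\,p^{(1-\kappa)mL/2}.
\end{equation}

Write $\phi_j=P_j/Q_j$ with $P_j,Q_j\in\Z[X]$ of degree at most one. Then $p\nmid Q_j(x_i)$ and $Q_j(x_i)z_j(x_i)=P_j(x_i)+pe_{ij}$ with $e_{ij}\in\Z$. We multiply the $i$th row by $Q_1(x_i)\cdots Q_m(x_i)$, which does not change the $p$-adic order of $\Delta$. The entries become
$$
\prod_{j\in I}(P_j(x_i)+pe_{ij})\prod_{j\notin I}Q_j(x_i).
$$
Hence every column is now an integer linear combination of the vectors
$$
p^{\#J}\Bigl(x_i^k\prod_{j\in J}e_{ij}\Bigr)_{1\le i\le L},\qquad J\subseteq\{1,\ldots,m\},\quad0\le k\le m .
$$
When we expand the determinant by linearity in the columns, each nonzero term involves $L$ distinct pairs $(J,k)$. By the Hoeffding inequality, the total number of pairs with $\#J\le(1-\kappa/3)m/2$ is at most
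$$
(m+1)L\exp(-\kappa^2m/18)\le\kappa L/3 .
$$
Thus the $p$-adic order of $\Delta$ is at least $(1-\kappa/3)^2mL/2$. Since $(1-\kappa/3)^2>1-\kappa$, the bound~\eqref{eq:DetUp} forces $\Delta=0$ for large $p$.

So the matrix of the values of the $L$ multilinear monomials at all points $\mathbf z(x)$ has rank less than $L$. By Cramer's rule, its kernel contains a nonzero integer vector with entries of size at most $L!\,p^{mL}$. These are the coefficients of $F$.
\end{proof}

\subsection{Simultaneously small values}

\begin{lemma}\label{lem:Count}
For any $\kappa,\delta\in(0,1)$ there is an integer $n$ such that for any $\phi_1,\ldots,\phi_n\in\PGL_2(\F_p)$ with pairwise distinct poles $\phi_j^{-1}(\infty)$, we have
$$
\#\cX_\kappa(\phi_1,\ldots,\phi_n)\ll p^\delta .
$$
\end{lemma}

\begin{proof}
Let $p$ be large, let $m$ be as in Lemma~\ref{lem:Relation}, and put
$$
\sigma=\delta/m,\qquad k=\rf{3/\sigma},\qquad n=2k^m .
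$$
Write $\cX=\cX_\kappa(\phi_1,\ldots,\phi_n)$. For each $m$-element set $I\subseteq\{1,\ldots,n\}$ we fix a polynomial $F_I$ in the variables $Z_i$, $i\in I$, given by Lemma~\ref{lem:Relation}.

Let $x\in\cX$ and $\mathbf z=\mathbf z(x)$. We have $F_I(\mathbf z)=0$, while some partial derivative of $F_I$ is a nonzero constant. Take a partial derivative $E_1$ of least order with $E_1(\mathbf z)\ne0$. Then $E_1=\partial E/\partial Z_j$ for some $j\in I$ and some derivative $E$ of $F_I$, possibly of order zero, with $E(\mathbf z)=0$. We have $E=E_1Z_j+E_0$, where $E_0$ and $E_1$ involve only the $Z_i$ with $i\in I\setminus\{j\}$. Hence
\begin{equation}\label{eq:Elim}
z_j=-E_0(\mathbf z)/E_1(\mathbf z).
\end{equation}
Starting with all $n$ indices, we repeatedly choose a set $I$ of $m$ remaining indices and delete the resulting index $j$, until $m-1$ indices remain. Let $\mathbf v(x)\in\Z^{m-1}$ consist of the remaining coordinates of $\mathbf z(x)$. As $x$ varies, there are only $O(1)$ possible sequences of triples $(j,E_0,E_1)$.

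The product of the denominators $E_1(\mathbf z)$ that we have used is a nonzero integer of size at most $p^{O(1)}$. It therefore has $O(1)$ prime divisors in $[p^\sigma,2p^\sigma]$. So we can fix a set of $O(1)$ primes in this interval such that, for every $x\in\cX$, some prime $q$ of the set divides none of the denominators.

We sort the elements $x\in\cX$ according to the sequence of triples, the prime $q$, and the residue of $\mathbf v(x)$ modulo $q$. This gives $O(p^{\sigma m})=O(p^\delta)$ classes. It remains to show that each class has at most $n$ elements.

Suppose that $x_0,\ldots,x_n$ are distinct elements of one class, and let
$$
\Delta=\det\bigl(1,z_1(x_i),\ldots,z_n(x_i)\bigr)_{0\le i\le n}.
$$
Since the poles are distinct, a nontrivial linear combination of $1,\phi_1,\ldots,\phi_n$ over $\F_p$ is a nonzero rational function of degree at most $n$. It cannot vanish at $n+1$ points. Hence $p\nmid\Delta$, and so
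\begin{equation}\label{eq:DetNonzero}
0<|\Delta|\le(n+1)!\,p^n .
\end{equation}

On the other hand, there are power series $\Phi_1,\ldots,\Phi_n$ in $m-1$ variables over the $q$-adic integers such that
$$
z_j(x_i)=\Phi_j(\mathbf v(x_i)-\mathbf v(x_0)),\qquad 0\le i\le n,\quad 1\le j\le n .
$$
These series converge because $\mathbf v(x_i)\equiv\mathbf v(x_0)\pmod q$. Their existence is clear for the remaining indices. For the deleted ones it follows from~\eqref{eq:Elim}, in the reverse order of deletion, since at each step the denominator is a power series whose constant term $E_1(\mathbf z(x_0))$ is a $q$-adic unit.

Modulo $q^k$ only monomials of degree less than $k$ matter, and there are at most $k^m=n/2$ of them. So the matrix defining $\Delta$ is congruent modulo $q^k$ to an integer matrix of rank at most $n/2$. Hence $\Delta$ is divisible by $q^{kn/2}\ge p^{3n/2}$, which contradicts~\eqref{eq:DetNonzero}.
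\end{proof}

\subsection{Non-concentration of orbits}
Let $\|\xi\|$ be the distance from a real $\xi$ to the nearest integer.

\begin{lemma}\label{lem:NonConc}
Assume that $c\ne0$. For any $\kappa\in(0,1)$ there is $\eta>0$ such that for any integer $K$ with $p^\kappa\le K\le t$, any $g\in\F_p^*$ and any $v\in\F_p$, we have
$$
\#\{1\le k\le K:~\|(gu_k+v)/p\|\le p^{-\kappa}\}\ll Kp^{-\eta}.
$$
\end{lemma}

\begin{proof}
By~\eqref{eq:Param}, the range $1\le k\le K$ splits into at most two intervals, on each of which $u_k=A^kw$ with a constant point $w$. Let $\cE$ be the part of our set in one of them.

Put $\phi_j(x)=g\cdot(A^jx)+v$ for $1\le j\le K$. The poles $A^{-j}\infty$ of these maps are distinct. Indeed, any power of $A$ has the form $\alpha A+\beta I$. Since $c\ne0$, it fixes $\infty$ only if it is scalar, and $A,\ldots,A^{t-1}$ are not scalar.

Let $n$ be given by Lemma~\ref{lem:Count} with $\delta=\kappa/2$. Fix distinct $j_1,\ldots,j_n\in[1,K]$, and consider the integers $i$ with $i+j_1,\ldots,i+j_n\in\cE$. The corresponding points $A^iw$ are distinct, because the elements $u_{i+j_1}$ are. Apart from $\infty$, they lie in $\cX_\kappa(\phi_{j_1},\ldots,\phi_{j_n})$. So there are $O(p^{\kappa/2})$ such $i$.

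Let $R(i)$ be the number of $j\in[1,K]$ with $i+j\in\cE$. The $O(K^{n-1})$ tuples $(j_1,\ldots,j_n)$ with a repetition admit at most $K$ values of $i$ each, and so
$$
\sum_{|i|<K}R(i)=K\#\cE\mand\sum_{|i|<K}R(i)^n\ll K^np^{\kappa/2}.
$$
The H\"older inequality now gives
$$
\#\cE\ll K\bigl(p^{\kappa/2}/K\bigr)^{1/n}\le Kp^{-\kappa/(2n)},
$$
as required.
\end{proof}

\section{Proofs of Theorem~\ref{thm:Main} and Corollary~\ref{cor:GRH}}

\subsection{Preliminaries}
We may assume that $\eps\le1/36$. We prove part~(i) under the more general condition
\begin{equation}\label{eq:Long}
N\ge t^{\fa/2+\eps},
\end{equation}
where $\fa$ is any admissible value. By Lemma~\ref{lem:Hux}, this includes $\fa/2=6/5$.

It is enough to show, under either~\eqref{eq:Long} or the conditions of part~(ii), that
\begin{equation}\label{eq:Goal}
U=\sum_{N<n\le N'}\Lambda(n)f(n)\ll Np^{-\eta},\qquad N<N'\le2N,
\end{equation}
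for some $\eta>0$ depending only on $\eps$. Indeed, the primes up to $Np^{-\eps/4}$ contribute $O(\pi(N)p^{-\eps/4})$ to $T_h(N)$. We cover the other primes by dyadic intervals $(X,X']$ with $X'\le 2X$. Our conditions hold for each $X$ with $\eps/2$ in place of $\eps$, and $\log X\gg\log N$. After removing higher prime powers, partial summation and~\eqref{eq:Goal} bound the contribution of $(X,X']$ by $O(Xp^{-\eta}/\log N)$, if $\eta$ is small enough. Summing over $X$ and decreasing $\eta$, we get~\eqref{eq:Main}.

\subsection{Long sums}\label{sec:Long}
Assume~\eqref{eq:Long}, and put
$$
\Delta=p^{-\eps^2/100}\mand T=\Delta^{-2}.
$$
Let $w$ be a smooth function with values in $[0,1]$, equal to $1$ on $[1,N'/N]$, supported on $[1-\Delta,N'/N+\Delta]$, and with $w^{(j)}\ll_j\Delta^{-j}$. Its Mellin transform satisfies
$$
\widetilde w(s)\ll_j(1+\Delta|\operatorname{Im}s|)^{-j},\qquad|\operatorname{Re}s|\le2,\quad j\ge0 .
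$$
The Brun--Titchmarsh inequality and~\eqref{eq:Expand} give
$$
U=\sum_{\chi\bmod t}\gamma_\chi\sum_n\Lambda(n)\chi(n)w(n/N)+O(\Delta N).
$$
We pass to the primitive character inducing $\chi$, apply Mellin inversion, and move the contour to $\operatorname{Re}s=-1/2$. This yields the explicit formula
$$
\sum_n\Lambda(n)\chi(n)w(n/N)=\delta_\chi\widetilde w(1)N-\sum_\rho\widetilde w(\rho)N^\rho+O(\log p).
$$
Here $\rho$ runs through the nontrivial zeros, and $\delta_\chi$ is $1$ for the principal character and $0$ otherwise.

There are $O(\log(t(|y|+2)))$ zeros with $|\operatorname{Im}\rho-y|\le1$. So, taking $j$ large, we see that the zeros with $|\operatorname{Im}\rho|>T$ contribute $O(N/p)$. The others contribute $O(N^{\beta_\chi}T\log p)$, where $\beta_\chi=\beta_\chi(T)$. By Lemma~\ref{lem:Coeff} we have $|\gamma_\chi|\le p^{-\eps/7}$ and $\sum_\chi|\gamma_\chi|\le t^{1/2}$. Since $N\ge t\ge p^{1/2}$, it follows that
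\begin{equation}\label{eq:Zeros}
U\ll\Delta N+NT\log p\sum_{\chi\bmod t}|\gamma_\chi|N^{\beta_\chi-1}.
\end{equation}

Define conjugate exponents $1<q<2<q'$ by $1/q=1/2+\eps/\fa$. By~\eqref{eq:Long} we have $N^q\ge t^\fa$. Splitting the range of $\beta_\chi$ into intervals of length $1/\log p$ and using~\eqref{eq:Dens}, we obtain
$$
\sum_{\chi\bmod t}N^{q(\beta_\chi-1)}\le\sum_{\chi\bmod t}t^{\fa(\beta_\chi-1)}\le T^2p^{o(1)}.
$$
Since $1-2/q'=2\eps/\fa\ge5\eps/6$, Lemma~\ref{lem:Coeff} also gives
$$
\Bigl(\sum_{\chi\bmod t}|\gamma_\chi|^{q'}\Bigr)^{1/q'}\le\max_\chi|\gamma_\chi|^{1-2/q'}\le p^{-\eps^2/9}.
$$
Applying the H\"older inequality in~\eqref{eq:Zeros}, we conclude that
$$
U\ll\Delta N+NT^3p^{-\eps^2/9+o(1)}\ll\Delta N,
$$
which is~\eqref{eq:Goal}.

\subsection{Short sums}
Now assume the conditions of part~(ii). If $N>p^{3/2}$ or $t\le p^{25/36}$, then $N\ge t^{6/5+\eps}$ and Section~\ref{sec:Long} applies. Since $25/36=2/3+1/36$, for both kinds of orbits we may assume that
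\begin{equation}\label{eq:Short}
p^{5/6+\eps}\le N\le p^{3/2}\mand t\ge p^{1/2+\nu/6+\eps}.
\end{equation}

We apply Lemma~\ref{lem:HB} with $J=12$ and $Z=p^{1/6}$. We restrict each of the at most $24$ variables to a range $[V_i,2V_i)$, where $V_i$ is a power of two. This writes $U$ as a combination, with bounded coefficients, of $p^{o(1)}$ nonempty sums, each with $2^{-24}N\le\prod_iV_i\le2N$.

Consider one of these sums and let $V=\max_iV_i$. Then $V\ge p^{1/30}$ for large $p$. We call the corresponding variable $m$ and merge all the others into a single variable $k$. The sum takes the form
$$
\Sigma=\sum_{k\le K}\alpha_k\sum_{\substack{V\le m<2V\\ N<km\le N'}}\beta_mf(km),\qquad K=\fl{2N/V},
$$
where $|\alpha_k|,|\beta_m|\le p^{o(1)}$ and $N\le KV\le2N$.

If $V\le p^{1/6}$, we use Lemma~\ref{lem:Bilin} with $M=2V$. By~\eqref{eq:Short}, both $M/K$ and $M^\nu/t$ are $O(p^{-1/2-\eps})$. Hence
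$$
|\Sigma|\le N\bigl(p^{-1/60}+p^{-\eps/2}\bigr)p^{o(1)}.
$$

If $V>p^{1/6}$, then $m$ is one of the variables $n_i$ of Lemma~\ref{lem:HB}. So either $\beta_m=1$ or $\beta_m=\log m$ throughout. By partial summation,
$$
|\Sigma|\le p^{o(1)}\sum_{k\le K}\Bigl|\sum_{m\in\cJ_k}f(km)\Bigr|
$$
for some intervals $\cJ_k\subseteq[1,2V]$. By~\eqref{eq:Short}, Lemma~\ref{lem:Smooth} applies with $L=2V$ and gives $|\Sigma|\le Np^{-\eta+o(1)}$.

This establishes~\eqref{eq:Goal} and proves Theorem~\ref{thm:Main}.

\subsection{Proof of Corollary~\ref{cor:GRH}}
If $t\ge p^{5/6+\eps/2}$, we use part~(ii) of Theorem~\ref{thm:Main} with $\eps/2$ in place of $\eps$. Otherwise $N\ge tp^{\eps/2}\ge t^{1+\eps/2}$. This is~\eqref{eq:Long}, again with $\eps/2$, for the value $\fa=2$, which is admissible under the GRH.

\section{Proof of Theorem~\ref{thm:Aver}}

Write $\cH=\{h_0+jg:~1\le j\le H\}$ with $g\in\F_p^*$, and put $\kappa=\eps/2$. Expanding the square, we have
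$$
\frac1H\sum_{h\in\cH}|T_h(N)|^2\le\sum_{\substack{\ell,\ell'\le N\\ \ell,\ell'~\mathrm{prime}}}
\Bigl|\frac1H\sum_{j=1}^H\ep(jg(u_\ell-u_{\ell'}))\Bigr| .
$$
A pair with $\|g(u_\ell-u_{\ell'})/p\|>p^{-\kappa}$ contributes at most $p^\kappa/H\le p^{-\kappa}$. For a fixed $\ell'$, we count the remaining primes $\ell$ by Lemma~\ref{lem:NonConc}, with $K=\min\{\fl N,t\}$ and $v=-gu_{\ell'}$.

If $N\le t^2$, then by periodicity their number is $O(Np^{-\eta})$, which is at most $\pi(N)p^{-\eta+o(1)}$. If $N>t^2$, they lie in $O(tp^{-\eta})$ residue classes modulo $t$. By the Brun--Titchmarsh inequality, each class contains $O(\pi(N)/\varphi(t))$ primes up to $N$, so the same bound holds. Therefore
$$
\frac1H\sum_{h\in\cH}|T_h(N)|^2\le\pi(N)^2\bigl(p^{-\kappa}+p^{-\eta+o(1)}\bigr).
$$
The Cauchy inequality now gives the result, with a smaller $\eta$.

\section{Remarks}

Chen, Gupta and Li~\cite{CGL} have improved Huxley's exponent $12/5$ to $7/3$. By~\eqref{eq:Long}, their result replaces $6/5$ by $7/6$ in part~(i) of Theorem~\ref{thm:Main}.

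If $t$ is prime, then the prime number theorem in progressions gives
$$
\lim_{N\to\infty}\frac{T_h(N)}{\pi(N)}=\frac{S_h(t)-\ep(hu_0)}{t-1}.
$$
So lowering the exponent $1/2$ in Theorem~\ref{thm:Main} would give a bound for every individual sum $S_h(t)$ with prime $t$ below $p^{1/2}$. For $c\neq0$ this remains open. The proof of Theorem~\ref{thm:Aver} applies equally to consecutive times, and under the same assumptions gives
$$
\frac1H\sum_{h\in\cH}|S_h(N)|\le Np^{-\eta}.
$$
We do not see how to remove the averaging. One large sum does not force the orbit to concentrate in an interval of length $p^{1-\kappa}$, and Lemma~\ref{lem:Relation} needs an interval this short.

Finally, we do not claim that the exponent $5/6$ is best possible. It arises from products of five smooth variables of size about $p^{1/6}$, for which the arguments behind Lemmas~\ref{lem:Bilin} and~\ref{lem:Smooth} reach their limits at the same time.

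\end{document}
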